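\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\cH{\mathcal{H}}
\def\bC{\mathbb{C}}
\def\OM{\mathrm{OM}}
\def\eps{\varepsilon}
\def\ffi{\varphi}

\date{}
\begin{document}

\centerline{\LARGE Short proofs of Ando-Hiai type inequalities}
\centerline{\LARGE for operator perspectives}

\bigskip
\centerline{\large Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
Let $h$ be a positive operator monotone function which is power monotone increasing.
Hiai, Seo and Wada proved that the operator perspective of $t^nh(t)$ satisfies the Ando-Hiai
inequality for $0<p\le1$ if $n=1$, and for $0<p\le1/2$ if $n\ge2$. We give short proofs of
both results. For $n\ge2$, a single norm estimate replaces the two inductions of the original
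proof. It also yields the larger range $0<p\le(n+1)/(2n)$, and this bound is best possible
for $h(t)=t$.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:}
47A63, 47A64, 15A45

\medskip\noindent
{\it Key words and phrases:}
Operator perspective, Ando-Hiai inequality, Operator mean, Operator monotone function,
Jensen's operator inequality
\end{abstract}

\section{Introduction}

The inequality of Ando and Hiai \cite{AH} for weighted geometric means has been extended to
Kubo-Ando means \cite{Wa}, to means of several variables \cite{HSW1}, and to operator
perspectives \cite{Hi1,HSW2,KS}. For a continuous function $f>0$ on $(0,\infty)$ and positive
invertible operators $A,B$, the perspective is
$$
P_f(A,B):=B^{1/2}f(B^{-1/2}AB^{-1/2})B^{1/2},
$$
and the question is for which $p>0$ the following hold for all such $A,B$:
\begin{align}
P_f(A,B)\le I\ &\implies\ P_f(A^p,B^p)\le I, \label{F-1.1}\\
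P_f(A,B)\ge I\ &\implies\ P_f(A^p,B^p)\ge I. \label{F-1.2}
\end{align}
The relevant scalar condition is that $f$ be \emph{pmi} (power monotone increasing), that is,
$f(t^p)\le f(t)^p$ for all $t>0$ and $0<p\le1$. The reverse condition is called \emph{pmd}.

Let $h>0$ be operator monotone with $h(1)=1$. Wada \cite{Wa} proved that $h$ is pmi exactly
when $P_h$ satisfies \eqref{F-1.2} for all $p\ge1$. For $f(t)=t^\alpha$, implication
\eqref{F-1.1} was obtained by Kian and Seo \cite{KS} for $1\le\alpha\le2$, $p\le1$, and by
Hiai \cite{Hi1} for $\alpha\ge2$, $p\le\alpha/(2(\alpha-1))$. The main result of Hiai, Seo and
Wada \cite[Theorems 3.7 and 4.1]{HSW2} is that for pmi $h$,
\begin{align}
&\mbox{$P_{th}$ satisfies \eqref{F-1.1} for $0<p\le1$}, \label{F-1.3}\\
&\mbox{$P_{t^nh}$ satisfies \eqref{F-1.1} for $0<p\le1/2$ and all integers $n\ge2$},
\label{F-1.4}
\end{align}
together with the converse of \eqref{F-1.3} and the pmd counterparts. Their proof of
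\eqref{F-1.4}, the only one we know for general $h$, treats odd and even $n$ separately. In
each case it introduces an auxiliary operator by inverting two functions in succession, and
then estimates the perspectives of $t^mh$ by induction on $m$ in steps of two.

Here we reprove these results in full. The main simplification is in \eqref{F-1.4}. Rather
than build up $P_f(A^p,B^p)$ from perspectives of lower order, we start from the trivial bound
$P_f(A^p,B^p)\le\lambda I$, where $\lambda$ is the norm of the left-hand side. Applying one
operator monotone function to this bound gives a scalar inequality which says that
$\lambda\le1$. For \eqref{F-1.3} we write $(A,B)$ as a congruence of a commuting pair, after
which the proof is one chain of inequalities.

Several ingredients come from earlier work. The inverse function of $t^nh(t)$ is used in
\cite{HSW2}, following Ando \cite{An}. For power functions, the division of our proof of
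\eqref{F-1.4} at inequality \eqref{F-4.1} corresponds to the two log-majorizations which are
combined in \cite[Corollary 5.2]{Hi1}. The passage from \eqref{F-4.1} to the conclusion is an
inequality of Furuta type \cite{Fu}; for such inequalities involving inverses of operator
monotone functions, see Uchiyama \cite{Uc}. Reduction to a commuting pair goes back to Pusz and
Woronowicz \cite{PW} and underlies Matsumoto's reverse tests \cite{Ma}, and Hansen's inequality
is applied to Ando-Hiai inequalities in \cite{HSW1}. Our proof of \eqref{F-1.3} reorganizes
the estimates of \cite{HSW2,Wa} by these two tools, so that their computations with weighted
geometric means are no longer needed.

Section 2 collects the standard facts that we use. Sections 3 and 4 prove Theorems 3.7 and 4.1
of \cite{HSW2}, respectively, and can be read independently of each other. Section 5 is a
supplement which these proofs do not need. There we replace $1/2$ in \eqref{F-1.4} by
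$(n+1)/(2n)$, and we find all $p$ for which $P_{t^\alpha}$, $\alpha>2$, satisfies
\eqref{F-1.1}. This answers \cite[Problem 5.3]{Hi1} in the negative and settles the power case
of \cite[Problem 4.8]{HSW2}.

\section{Operator monotone functions and perspectives}

All operators are bounded operators on a Hilbert space $\cH$. We write $A>0$ if $A$ is positive
and invertible, and $\|\cdot\|_\infty$ for the operator norm. Let $\OM_+$ be the set of
operator monotone functions $\psi:(0,\infty)\to(0,\infty)$, and let $\OM_+^1$ consist of those
with $\psi(1)=1$. The transpose and the adjoint of $f>0$ are
$\widetilde f(t):=tf(1/t)$ and $f^*(t):=1/f(1/t)$.

We take the following classical facts for granted (see \cite{Bh,HP,KA}). The function $t^q$ is
in $\OM_+$ for $0\le q\le1$ (L\"owner-Heinz). If $\psi\in\OM_+$, then $\widetilde\psi$,
$\psi^*$ and $t/\psi(t)$ are in $\OM_+$, and $P_\psi(A,B)$ is increasing in both $A$ and $B$.
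In particular, $\psi(t)/t$ is operator monotone decreasing.

For continuous $f>0$, $A,B>0$ and invertible $V$, the definition and the polar decomposition
give the familiar identities
\begin{gather}
P_{\widetilde f}(A,B)=P_f(B,A),\qquad P_{f^*}(A,B)=P_f(A^{-1},B^{-1})^{-1}, \label{F-2.1}\\
P_f(V^*AV,V^*BV)=V^*P_f(A,B)V, \label{F-2.2}\\
P_{t^2/f}(A,B)=AP_f(A,B)^{-1}A. \label{F-2.3}
\end{gather}
By \eqref{F-2.1}, statement \eqref{F-1.1} for $f$ is equivalent to \eqref{F-1.1} for
$\widetilde f$ and to \eqref{F-1.2} for $f^*$. Also, $f$ is pmd if and only if $f^*$ is pmi.
Hence every pmd assertion below follows from the pmi assertion for $h^*$, and we prove only
the latter.

\section{Ando-Hiai type inequalities}

This section is devoted to \cite[Theorem 3.7]{HSW2}, including the equivalence of (i) and (ii)
due to Wada \cite{Wa}.

\begin{theorem}\label{T-3.1}
For $h\in\OM_+^1$ the following are equivalent:
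\begin{itemize}
\item[\rm(i)] $h$ is pmi;
\item[\rm(ii)] \eqref{F-1.2} holds for $f=h$ and every $p\ge1$;
\item[\rm(iii)] \eqref{F-1.2} holds for $f=1/h$ and every $p\in(0,1]$;
\item[\rm(iv)] \eqref{F-1.1} holds for $f(t)=h(1/t)$ and every $p\in(0,1]$;
\item[\rm(v)] \eqref{F-1.1} holds for $f(t)=th(t)$ and every $p\in(0,1]$.
\end{itemize}
The equivalence remains true if pmi is replaced by pmd and \eqref{F-1.1}, \eqref{F-1.2} are
interchanged.
\end{theorem}

We use the Jensen inequality of Hansen and Pedersen \cite{Ha,HP}: if $X>0$ and $V$ is an
invertible contraction, then
\begin{align}
V^*\psi(X)V&\le\psi(V^*XV),\qquad\psi\in\OM_+, \label{F-3.1}\\
(V^*XV)^q&\le V^*X^qV,\qquad\ \ \,1\le q\le2. \label{F-3.2}
\end{align}
To recall why, put $K:=X^{1/2}V$. Then $KK^*\le X$, and one compares
$K^*u(KK^*)K=(V^*XV)\,u(V^*XV)$ with $K^*u(X)K=V^*Xu(X)V$ for $u(t)=\psi(t)/t$ and for
$u(t)=t^{q-1}$. The next lemma supplies the contraction.

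\begin{lemma}\label{L-3.2}
Let $f>0$ be continuous, $A,B>0$ and $P_f(A,B)\le I$. There are commuting $A_0,B_0>0$ and an
invertible contraction $V$ such that
$$
A=V^*A_0V,\qquad B=V^*B_0V,\qquad P_f(A_0,B_0)=I.
$$
If $f(t^p)\le f(t)^p$ for all $t>0$, then $P_f(A_0^p,B_0^p)\le I$.
\end{lemma}

\begin{proof}
With $C:=B^{-1/2}AB^{-1/2}$, take $A_0:=Cf(C)^{-1}$, $B_0:=f(C)^{-1}$ and
$V:=f(C)^{1/2}B^{1/2}$. Then $V^*V=P_f(A,B)$ and $P_f(A_0^p,B_0^p)=f(C^p)f(C)^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-3.1}]
The adjoint of $h(1/t)$ is $1/h$ and its transpose is $th$, so (iii)--(v) are equivalent.
For the scalars $A=t/f(t)$ and $B=1/f(t)$, statement \eqref{F-1.1} reads $f(t^p)\le f(t)^p$.
Taking $f=h^*$ and $f=th$ shows that (ii) and (v) each imply (i). The exponents for which
\eqref{F-1.1} holds are closed under multiplication, so it remains to prove (ii) for
$1\le p\le2$ and (v) for $1/2\le p\le1$, assuming (i).

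(i)\,$\implies$\,(ii).\enspace
We prove \eqref{F-1.1} for the pmd function $f:=h^*\in\OM_+$. Let $P_f(A,B)\le I$. By Lemma
\ref{L-3.2}, \eqref{F-3.2} and the monotonicity of $P_f$,
$$
P_f(A^p,B^p)\le P_f(V^*A_0^pV,V^*B_0^pV)=V^*P_f(A_0^p,B_0^p)V\le I.
$$

(i)\,$\implies$\,(v).\enspace
Put $f:=th$ and $k:=t^2/f=t/h\in\OM_+$. By \eqref{F-2.3}, $P_f(X,Y)\le I$ is equivalent to
$X^2\le P_k(X,Y)$. Let $P_f(A,B)\le I$. Then Lemma \ref{L-3.2} gives
$A_0^{2p}\le P_k(A_0^p,B_0^p)$, and so
$$
A^{2p}\le V^*A_0^{2p}V\le P_k(V^*A_0^pV,V^*B_0^pV)\le P_k(A^p,B^p)
$$
by \eqref{F-3.2}, \eqref{F-2.2} and \eqref{F-3.1} in turn. Thus $P_f(A^p,B^p)\le I$.
\end{proof}

\section{Further Ando-Hiai type inequalities}

We now turn to \cite[Theorem 4.1]{HSW2}.

\begin{theorem}\label{T-4.1}
Let $h\in\OM_+^1$, let $n\ge2$ be an integer, and let $0<p\le1/2$. Then $f(t):=t^nh(t)$
satisfies \eqref{F-1.1} if $h$ is pmi, and \eqref{F-1.2} if $h$ is pmd.
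\end{theorem}

The function $f$ is an increasing bijection of $(0,\infty)$; let $r$ be its inverse. All we
need to know about $r$ is the following consequence of Ando's lemma \cite[Lemma 5]{An}, which
was observed in \cite[Lemma 4.2]{HSW2}. We include a direct proof.

\begin{lemma}\label{L-4.2}
The functions $r(s)$ and $s/r(s)^2$ belong to $\OM_+$.
\end{lemma}

\begin{proof}
Since $n\ge2$, it suffices by Section 2 to show that $r^n\in\OM_+$. Now $r^n$ is the inverse of
$t\psi(t)$, where $\psi(t):=h(t^{1/n})\in\OM_+$. So let $X,Y>0$ satisfy $X\psi(X)\le Y\psi(Y)$,
and let $\mu$ be the least number $\ge1$ with $X\le\mu Y$. Put $G:=\psi(Y)Y^{-1}$. Then
$\psi(X)X^{-1}\ge\psi(\mu Y)(\mu Y)^{-1}\ge\mu^{-1}G$, whence
$$
XGX\le\mu X\psi(X)\le\mu Y\psi(Y)=\mu YGY.
$$
Multiplying by $G^{1/2}$ on both sides and taking square roots, we get $X\le\mu^{1/2}Y$.
Hence $\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-4.1}]
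Let $h$, and hence $f$, be pmi, and assume $P_f(A,B)\le I$, that is,
$f(B^{-1/2}AB^{-1/2})\le B^{-1}$. Applying $r$ gives $A\le BT$, where $T:=r(B^{-1})$.
Since $2p\le1$,
\begin{align}\label{F-4.1}
A^{2p}\le(BT)^{2p}.
\end{align}
Put
$$
\lambda:=\|P_f(A^p,B^p)\|_\infty,\qquad C:=B^{-p/2}A^pB^{-p/2},\qquad S:=r(\lambda B^{-p}).
$$
Then $f(C)\le\lambda B^{-p}$, and applying $s/r(s)^2$ gives
$C^{-2}f(C)\le\lambda B^{-p}S^{-2}$. Multiply this on the left by $B^{p/2}C=A^pB^{-p/2}$ and
on the right by the adjoint, to get
$$
P_f(A^p,B^p)\le\lambda A^p(B^pS)^{-2}A^p.
$$
The left-hand side has norm $\lambda$. Therefore, by \eqref{F-4.1},
$$
1\le\|(B^pS)^{-1}A^{2p}(B^pS)^{-1}\|_\infty\le\|T^pS^{-1}\|_\infty^2.
$$
As $S$ and $T$ are continuous functions of $B$, some $b$ in the spectrum of $B$ satisfies
$r(\lambda b^{-p})\le r(b^{-1})^p$. Applying $f$ and using pmi, we obtain
$$
\lambda b^{-p}\le f\bigl(r(b^{-1})^p\bigr)\le f\bigl(r(b^{-1})\bigr)^p=b^{-p}.
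$$
Thus $\lambda\le1$.
\end{proof}

\section{Range of parameter $p$}

Assume that $\dim\cH\ge3$. Following \cite{HSW2}, let $\Lambda(f)$ be the set of $p>0$ for
which \eqref{F-1.1} holds. In the last proof, the restriction $p\le1/2$ served only to obtain
\eqref{F-4.1}, and this step can be improved.

\begin{theorem}\label{T-5.1}
If $h\in\OM_+^1$ is pmi and $n\ge2$ is an integer, then
$\bigl(0,{n+1\over2n}\bigr]\subseteq\Lambda(t^nh)$.
\end{theorem}

\begin{proof}
Keep the notation of Section 4 and put $\ffi(s):=sr(1/s)$, so that $BT=\ffi(B)$. We claim that
\begin{align}\label{F-5.1}
1\le\gamma\le2,\quad\ffi^\gamma\in\OM_+\ \implies\ (0,\gamma/2]\subseteq\Lambda(f).
\end{align}
Let $P_f(A,B)\le I$. In Lemma \ref{L-3.2}, the equality $P_f(A_0,B_0)=I$ means that
$A_0=\ffi(B_0)$. By \eqref{F-3.2} and \eqref{F-3.1},
$$
A^\gamma\le V^*A_0^\gamma V=V^*\ffi(B_0)^\gamma V\le\ffi(B)^\gamma.
$$
Hence \eqref{F-4.1} holds whenever $2p\le\gamma$, and the rest of the proof of Theorem
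\ref{T-4.1} gives \eqref{F-5.1}.

Since $s=r(s)^nh(r(s))$, the function $r(s)^{n+1}/s=r(s)/h(r(s))$ is in $\OM_+$. The transpose
of its $n$th root is $\ffi^{(n+1)/n}$, so we may take $\gamma=(n+1)/n$.
\end{proof}

The case $\alpha=n+1$ of the next theorem shows that the bound in Theorem \ref{T-5.1} cannot be
raised for the class of all pmi $h$. The inclusion $\supseteq$ is due to Hiai \cite{Hi1} (see
also \cite[Theorem 3.1]{Hi2}), and the exclusion of $p>1$ is in \cite{HSW2}. What is added here
is the failure for $\alpha/(2(\alpha-1))<p<1$. The proof uses a $3\times3$ matrix with one very
large eigenvalue, as do Vuong's counterexamples to reverse Araki type inequalities \cite{Vu}.
It reduces the question to a Furuta inequality with negative powers, of the kind studied by
Tanahashi \cite{Ta}.

\begin{theorem}\label{T-5.2}
For every real $\alpha\ge2$,
$$
\Lambda(t^\alpha)=\Bigl(0,{\alpha\over2(\alpha-1)}\Bigr]\cup\{1\}.
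$$
\end{theorem}

\begin{proof}
Put $\beta:=\alpha-1$. Write $t^\alpha=t^nh(t)$ with $n=\lfloor\alpha\rfloor$. Then
$\ffi(s)=s^{\beta/\alpha}$, and \eqref{F-5.1} with $\gamma=\alpha/\beta$ gives the inclusion
$\supseteq$.

Conversely, let $p\in\Lambda(t^\alpha)$ and $p\ne1$. For positive semidefinite matrices set
$$
Q(A,Z):=A^{1/2}(A^{1/2}ZA^{1/2})^\beta A^{1/2}.
$$
By \eqref{F-2.1}, $Q(A,Z)=P_{t^\alpha}(A,Z^{-1})$ for $A,Z>0$. Implication \eqref{F-1.1} passes
from $\cH$ to $\bC^3$ by adding an identity summand. So homogeneity and continuity give
\begin{align}\label{F-5.2}
\|Q(A^p,Z^p)\|_\infty\le\|Q(A,Z)\|_\infty^p
\end{align}
for all $3\times3$ matrices $A,Z\ge0$.

Now take $2\times2$ matrices $A,Z>0$ and a nonzero $x\in\bC^2$. For $\eps>0$ put
$$
U_\eps:=\exp\begin{pmatrix}0&\eps x\\-\eps x^*&0\end{pmatrix},\qquad
Z_\eps:=U_\eps\begin{pmatrix}Z&0\\0&\eps^{-2}\end{pmatrix}U_\eps^*.
$$
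The upper blocks of the unitary $U_\eps$ are $I+O(\eps^2)$ and $\eps x+O(\eps^3)$. Hence for
$q>0$ the upper left $2\times2$ block of $Z_\eps^q$ is
$$
Y_q=Z^q+O(\eps^2)+\eps^{2-2q}\bigl(xx^*+O(\eps^2)\bigr),
$$
and $Q(A^q\oplus0,Z_\eps^q)=Q(A^q,Y_q)\oplus0$. Apply \eqref{F-5.2} to $A\oplus0$ and $Z_\eps$,
and let $\eps\searrow0$. Since $Y_1\to Z+xx^*$, the right-hand side converges. If $p>1$, then
$\|Y_p\|_\infty\to\infty$ and the left-hand side diverges. So $p<1$ and $Y_p\to Z^p$, which
gives
\begin{align}\label{F-5.3}
\|Q(A^p,Z^p)\|_\infty\le\|Q(A,Z+xx^*)\|_\infty^p.
\end{align}

Let $D:=\mathrm{diag}(d_1,d_2)$ with $d_1=e^y$, $d_2=e^{-y}$ and $y>0$, and let $J$ be the
$2\times2$ matrix with all entries $1$. For small $\tau>0$, use \eqref{F-5.3} with
$A=D^{-\beta}$, $Z=D^\alpha-\tau J$ and $xx^*=\tau J$. Since $Q(D^{-\beta},D^\alpha)=I$,
$$
F(\tau):=Q\bigl(D^{-\beta p},(D^\alpha-\tau J)^p\bigr)\le I=F(0),
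$$
and so $M:=-F'(0)\ge0$. The derivative of a $C^1$ function at a diagonal matrix is Schur
multiplication by the matrix of first divided differences \cite[Theorem V.3.3]{Bh}. Applying
this to $t^p$ at $D^\alpha$ and to $t^\beta$ at $D^p$, we find
$$
M_{ii}=p\beta d_i^{-\alpha},\qquad
M_{12}={d_1^{\alpha p}-d_2^{\alpha p}\over d_1^\alpha-d_2^\alpha}\cdot
{d_1^{\beta p}-d_2^{\beta p}\over d_1^p-d_2^p}.
$$
Thus $\det M\ge0$ says that
$$
{\sinh(\alpha py)\sinh(\beta py)\over\sinh(\alpha y)\sinh(py)}\le p\beta,\qquad y>0.
$$
The left-hand side is asymptotic to $e^{(2\beta p-\alpha)y}$ as $y\to\infty$. Therefore
$2\beta p\le\alpha$.
\end{proof}

The following part of \cite[Problem 4.8]{HSW2} is not settled by our results.

\begin{Problem}\rm
Determine $\Lambda(t^nh)$, $n\ge2$, for a given pmi function $h\in\OM_+^1$ which is not a power.
\end{Problem}

\end{document}
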